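\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Optimal dimension bound for two-sided points]
{The optimal dimension bound for the two-sided points of\\ planar Sobolev extension domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46E35, 28A75.}

\begin{abstract}
For $1<p<2$, bounded simply connected planar $W^{1,p}$-extension domains are characterized by a curve condition in the complement, with a constant $C$. We find, for all $p$ and $C$, the exact maximal dimension of the set of two-sided boundary points when the condition is imposed on pairs of two-sided points. The bound holds in every planar domain and is attained by an extension domain. When the condition is imposed on all pairs in the complement, we show that the optimal bound is smaller by a quantity asymptotic to an explicit multiple of $C^{-1-2/p}$.
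\end{abstract}

\maketitle

\section{Introduction}

We study how much the boundary of a planar Sobolev extension domain can touch itself. A domain $\Omega\subset\R^n$ is a $W^{1,p}$-extension domain if each $u\in W^{1,p}(\Omega)$ is the restriction of a function in $W^{1,p}(\R^n)$ whose norm is at most a fixed multiple of that of $u$. Throughout the paper $1<p<2$.

Koskela, Rajala and Zhang \cite{KRZ} proved that a bounded simply connected domain $\Omega\subset\R^2$ is a $W^{1,p}$-extension domain if and only if, for some constant $C$, all pairs $z_1,z_2\in\R^2\setminus\Omega$ can be joined by a curve $\gamma\subset\R^2\setminus\Omega$ with
\begin{equation}\label{eq:curve}
\int_\gamma\dist(z,\partial\Omega)^{1-p}\,|{\rm d}z|\le C|z_1-z_2|^{2-p}.
\end{equation}
Lu\v ci\'c, Rajala and Takanen \cite{LRT} estimated the dimension of $\partial\Omega$ in terms of $C$, and Takanen \cite{T} did the same for the following part of the boundary.

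\begin{definition}
A point $x\in\partial\Omega$ is \emph{two-sided} if for all small $r>0$ one can choose distinct components $\Omega^1_r,\Omega^2_r$ of $\Omega\cap B(x,r)$ in such a way that $\Omega^i_r\subset\Omega^i_{r'}$ for $r<r'$ and $i=1,2$. The set of two-sided points is denoted by $\T$.
\end{definition}

The main theorem of \cite{T} says that a bounded simply connected domain with \eqref{eq:curve} satisfies
\begin{equation}\label{eq:takanen}
\dim_{\mathcal H}(\T)\le 2-p+\log_2\Big(1-\frac{2^{p-1}-1}{2^{5-2p}C}\Big).
\end{equation}
Examples in the same paper show that the order $1/C$ of the last term is correct. Garc\'ia-Bravo, Rajala and Takanen \cite{GRT} later treated domains in $\R^n$ having a homogeneous extension operator $E$, and obtained the bound $n-p-c(n,p)/(\|E\|^n\log\|E\|)$. Here we keep the constant of \eqref{eq:curve} as the parameter and look for the extremal dimension itself.

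Put $c_p=2^{p-1}/(2-p)$ and, for $0<s<2-p$,
\[
\Phi(s)=c_p\,\frac{(2^{1/s}-2)^{2-p}}{2^{(2-p)/s}-2}
=c_p\,\frac{(1-2\lambda)^{2-p}}{1-2\lambda^{2-p}},\qquad\text{where }\lambda=2^{-1/s}.
\]
Logarithmic differentiation in $\lambda$ shows that $\Phi$ increases strictly from $c_p$ to $\infty$. For $C>c_p$ let $s(p,C)$ be the solution of $\Phi(s)=C$. We write $\dim_{\mathcal P}$ for the packing dimension.

\begin{theorem}\label{thm:main}
Let $1<p<2$ and $C>c_p$. Let $\Omega\subset\R^2$ be any domain such that every two points $z_1,z_2\in\T$ lying in the same component of $\R^2\setminus\Omega$ can be joined in $\R^2\setminus\Omega$ by a curve satisfying \eqref{eq:curve}. Then
\begin{equation}\label{eq:main}
\dim_{\mathcal H}(\T)\le\dim_{\mathcal P}(\T)\le s(p,C),
\end{equation}
and $\T$ has $\sigma$-finite $\mathcal H^{s(p,C)}$-measure. For each such $p$ and $C$ there is a bounded simply connected $W^{1,p}$-extension domain that satisfies the hypothesis and gives equality throughout \eqref{eq:main}.
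\end{theorem}

If the hypothesis holds with $C\le c_p$, it follows that $\dim_{\mathcal P}(\T)=0$.

One may ask whether $s(p,C)$ is still the best bound when \eqref{eq:curve} is required of all pairs in the complement, as it is in \cite{T}. For large $C$ the answer is no, and we can compute the defect. Let $D(p,C)$ be the supremum of $\dim_{\mathcal H}(\T)$ over the bounded simply connected domains satisfying \eqref{eq:curve} for all pairs, with $\sup\emptyset=0$. With $\mathrm B$ the Beta function, set
\begin{gather*}
\lambda_p=2^{-\frac1{2-p}},\qquad \rho_p=\frac12-\lambda_p,\qquad
h=\frac1{2-p}\Big(\frac1{p-1}\mathrm B\Big(\frac p{2p-2},\frac12\Big)\Big)^{p-1},\\
a_1=\frac{\big(2^{\frac{p-1}{2-p}}-1\big)^{2-p}}{\log2},\qquad
a_2=\frac{a_1^2}{2-p}\Big(\frac{(1+2\lambda_p)\log2}{2(1-2\lambda_p)}-1\Big),\\
\mu=\frac{p(p-1)}2\,h^{2/p}\rho_p^{2/p-2}\int_1^{1/\lambda_p}t^{2/p-p-1}\dd t.
\end{gather*}

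\begin{theorem}\label{thm:full}
There is an absolute constant $M$ such that for all $1<p<2$ and $C>c_p$
\begin{equation}\label{eq:uniform}
D(p,C)\le s(p,C)\le D\Big(p,C+\frac M{2-p}\Big).
\end{equation}
For fixed $p$ we have $C^{1+2/p}\big(s(p,C)-D(p,C)\big)\to a_1\mu$ as $C\to\infty$, and
\begin{equation}\label{eq:expansion}
D(p,C)=2-p-\frac{a_1}C-\frac{a_2}{C^2}-\frac{a_1\mu+o(1)}{C^{1+2/p}}.
\end{equation}
The same is true if $D$ is defined with the packing dimension.
\end{theorem}

The optimal coefficient $a_1$ is more than $2^{5-2p}$ times the one coming from \eqref{eq:takanen}. For $p=3/2$ the two are $1/\log 2$ and $(\sqrt2-1)/(4\log2)$. We do not obtain a formula for $D(p,C)$ at a fixed value of $C$.

Two ideas are taken from \cite{T}: the reduction to countably many curves, which goes back to \cite{KRZ}, and the use of examples built over the gaps of a Cantor set. Measuring a subset of the line by the lengths of its gaps is classical; see Besicovitch and Taylor \cite{BT}. In Section \ref{sec:sep} we carry out the reduction for arbitrary domains. Section \ref{sec:upper} proves \eqref{eq:main} by removing gaps in order of size and applying an inequality that is exact for the symmetric Cantor set. Section \ref{sec:refined} recovers the terms discarded in that argument, and Section \ref{sec:sharp} contains the examples.

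\section{Two-sided points as separating points}\label{sec:sep}

We identify $\R^2$ with $\mathbb C$ and write
\[
\alpha=2-p,\quad\beta=p-1,\quad q=1/\alpha,\quad K=\R^2\setminus\Omega,\quad\delta(z)=\dist(z,\partial\Omega).
\]
A point \emph{separates} $a,b\in K$ if it lies on every path in $K$ from $a$ to $b$. In particular $a$ and $b$ themselves do so. The following lemma replaces \cite[Lemma 3.1]{T}.

\begin{lemma}\label{lma:sep}
For every domain $\Omega\subset\R^2$ there are countably many pairs $a,b\in\T$, each contained in a single component of $K$, such that every point of $\T$ separates one of the pairs.
\end{lemma}

\begin{proof}
Let $B$ be an open disc with rational centre and radius, let $U_1\ne U_2$ be components of $\Omega\cap B$, and let $Y$ be the set of points of $B\cap K$ accessible by paths from both $U_1$ and $U_2$. The tails of the two paths determine nested components, so $Y\subset\T$. Conversely, let $x\in\T$. Joining points of $\Omega^i_{r/2},\Omega^i_{r/4},\dots$ successively gives a path in $\Omega^i_r$ tending to $x$. If $x\in B\subset B(x,r)$, the tails of the two paths lie in different components of $\Omega\cap B$. Thus $\T$ is the union of the countably many sets $Y$, and we fix one of them.

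If a closed subset of the plane disconnects two points, then so does one of its components \cite[Chapter V, Theorem 14.3]{N}. As $B$ is homeomorphic to the plane, some component of $B\cap K$ disconnects $U_1$ from $U_2$ in $B$. It contains every $x\in Y$, because $U_1\cup\{x\}\cup U_2$ is connected. Hence $Y$ lies in one component of $K$.

Take distinct $x_1,x_2,x_3\in Y$. For $i=1,2$ there is a tripod with ends $x_1,x_2,x_3$ that otherwise lies in $U_i$. Together the tripods form a theta graph whose edges $\tau_1,\tau_2,\tau_3$ pass through $x_1,x_2,x_3$, respectively. Since $\Omega$ is connected, an arc $\tau\subset\Omega$ joins the two tripods and meets them only at its endpoints. After relabelling, its interior lies in the face bounded by $\tau_1\cup\tau_3$. By the Schoenflies theorem, a homeomorphism of the sphere takes $\tau_1\cup\tau_3$ to the extended real line and $x_1,x_3$ to $0,\infty$. The images of $\tau$ and $\tau_2$ join the two open half-axes through opposite half-planes. Adding a segment of each half-axis gives a loop that winds once around $0$. So a loop in $\Omega\cup\{x_2\}$ disconnects $x_1$ from $x_3$.

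This loop also disconnects two points of a fixed countable dense subset of $Y$, and $x_2$ then separates these two points. Consequently the pairs from the dense subset account for all but at most two points of $Y$. For each remaining point $x$ we add the pair $a=b=x$.
\end{proof}

We call $\int_\gamma\delta^{-\beta}|{\rm d}z|$ the \emph{weighted length} of $\gamma$, and let $d(z_1,z_2)$ be its infimum over the rectifiable curves joining $z_1$ to $z_2$ in $K$. Consider a curve of Euclidean length $\ell$. If it starts on $\partial\Omega$, its weighted length is at least $\ell^\alpha/\alpha$. If it also ends on $\partial\Omega$, its weighted length is at least
\begin{equation}\label{eq:gap}
2\int_0^{\ell/2}t^{-\beta}\dd t=c_p\ell^\alpha.
\end{equation}
By the first bound, the Arzel\`a--Ascoli theorem and Fatou's lemma, a finite distance $d(z_1,z_2)$ with $z_1\in\partial\Omega$ is realized by an injective curve, which we call a geodesic.

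Assume the hypothesis of Theorem \ref{thm:main} and fix a pair $a\ne b$ from Lemma \ref{lma:sep}. Let $\gamma\colon I_0=[0,d(a,b)]\to K$ be a geodesic from $a$ to $b$, parametrized by weighted length. Let $S$ be the closure of the set of $t$ such that $\gamma(t)$ is two-sided and separates $a$ and $b$. The set $S$ contains the endpoints of $I_0$. Each point of $\gamma(S)$ lies on $\partial\Omega$ and separates $a$ and $b$, and
\begin{equation}\label{eq:S}
|t-t'|\le C|\gamma(t)-\gamma(t')|^\alpha\qquad\text{for }t,t'\in S.
\end{equation}
The weight is infinite on $\partial\Omega$, so $S$ carries neither length nor weighted length. The countably many sets $\gamma(S)$ cover $\T$ up to a countable set. It therefore suffices to prove our upper bounds for $\gamma(S)$.

\section{Upper bound for the dimension}\label{sec:upper}

We begin with the elementary inequality that produces $\Phi$. Given $0<s<\alpha$, let
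\[
\sigma=\frac s\alpha,\qquad u_0=\frac1{2^{1/\sigma}-2},\qquad
\kappa=\frac{s\,u_0^{\sigma-1-q}}{2^{q/\sigma}-2^{1/\sigma}},\qquad
\nu=\kappa u_0^q(2^{q/\sigma}-2)=\kappa\Big(\frac{\Phi(s)}{c_p}\Big)^q,
\]
and define
\[
\phi(t)=t^\sigma+\kappa t^q,\qquad \E(u,v)=\phi(u+v+1)-\phi(u)-\phi(v)-\nu .
\]
Since $2u_0+1=2^{1/\sigma}u_0$, these choices give $\phi'(u_0)=\phi'(2u_0+1)$ and $\E(u_0,u_0)=0$.

\begin{lemma}\label{lma:E}
On $[0,\infty)^2$ the function $\E$ tends to $\infty$ at infinity, and its only local minimum is at $(u_0,u_0)$. In particular $\E\ge0$.
\end{lemma}

\begin{proof}
For $u\le v$, convexity of $t^q$ gives $\E(u,v)\ge(u+1)\big(\kappa(q-1)v^{q-1}-1\big)-\nu$. This proves the first claim, so a minimum exists. There is no local minimum on the axes, as $\phi'(0+)=\infty$. At an interior critical point
\[
\phi'(u)=\phi'(v)=\phi'(u+v+1).
\]
The function $\phi'$ decreases strictly up to some $t_*$ and increases strictly afterwards. Hence $u=v<t_*<2u+1$. In this range $\phi'(2u+1)-\phi'(u)$ is strictly increasing, so $u=u_0$.
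\end{proof}

The components of $I_0\setminus S$ are called \emph{gaps}. We define a tree of closed intervals, called \emph{pieces}, with root $I_0$. From a piece $I$ we remove a longest gap $G_I\subset I$. This leaves two closed intervals $I',I''$, and those which are not single points are the children of $I$. Each gap is $G_I$ for exactly one piece $I$. Write $\ell(J)$ for the Euclidean length of $\gamma|_J$, and set
\[
L_I=\Big(\frac{|I|}C\Big)^q,\qquad r_I=\frac12\Big(\frac{|G_I|}{c_p}\Big)^q,\qquad b_I=L_I-L_{I'}-L_{I''}-2r_I,
\]
with $L=0$ for a single point. Thus $|G_I|=2r_I^\alpha/\alpha$, and $r_J\le r_I$ for pieces $J\subset I$. By \eqref{eq:gap} we have $\ell(G_I)\le2r_I$. Together with \eqref{eq:S} this gives
\begin{equation}\label{eq:basic}
L_I\le\ell(I)\le\sum_{J\subset I}2r_J\le r_I^\beta\sum_{J\subset I}2r_J^\alpha=\alpha Cr_I^\beta L_I^\alpha,
\end{equation}
and therefore
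\begin{equation}\label{eq:size}
L_I\le\ell(I)\le Rr_I,\qquad R=(\alpha C)^{1/\beta}.
\end{equation}

Remove the gaps with $r_I>t$. What remains consists of points and of the maximal pieces with $r_I\le t$, whose family we denote by $\mathcal P(t)$. By \eqref{eq:size}, each remaining interval has an image of diameter at most $Rt$. Hence the estimate
\begin{equation}\label{eq:count}
\card\{I:r_I>t\}=O(t^{-s})\qquad\text{as }t\to0
\end{equation}
implies that $\gamma(S)$ has finite $\mathcal H^s$-measure and upper box dimension at most $s$.

Finally, put $u_I=|I'|/|G_I|$, $v_I=|I''|/|G_I|$ and $\E_I=\E(u_I,v_I)$. The $q$th powers of $u_I$, $v_I$ and $u_I+v_I+1$ are $L_{I'}$, $L_{I''}$ and $L_I$, each multiplied by $(C/c_p)^q/(2r_I)$. With $\omega=(\Phi(s)/C)^q$ and $\Lambda=2^{1-s}\omega(C/c_p)^\sigma/\nu$, the definition of $\E$ thus reads
\begin{equation}\label{eq:identity}
\Lambda\big(L_{I'}^s+L_{I''}^s-L_I^s\big)=r_I^{s-1}b_I+2(1-\omega)r_I^s-\frac{2\omega}\nu\E_Ir_I^s.
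\end{equation}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:main}]
Take $s=s(p,C)$, so that $\omega=1$. We prove \eqref{eq:count}. The numbers $L_J-L_{J'}-L_{J''}$ are nonnegative, and by telescoping their sum over $J\subset I$ is at most $L_I$. By \eqref{eq:basic}, it follows that $\sum|b_J|<\infty$ and $\sum_{J\subset I}b_J\le0$. Summing over $I\in\mathcal P(t)$, we get
\[
\sum_{r_J\le t}b_J\le0\qquad\text{for all }t>0.
\]
Let $P(t)=\sum_{I\in\mathcal P(t)}L_I^s$. Summing \eqref{eq:identity} over the finitely many pieces with $r_I>t$ and using Lemma \ref{lma:E} gives $\Lambda(P(t)-L_{I_0}^s)\le\sum_{r_I>t}r_I^{s-1}b_I$. Two applications of Fubini's theorem now yield, for every $\varepsilon>0$,
\begin{align*}
\Lambda\int_0^\varepsilon\big(P(t)-L_{I_0}^s\big)t^{-s}\dd t
&\le\frac1{1-s}\sum_I\min\{1,(\varepsilon/r_I)^{1-s}\}\,b_I\\
&=\varepsilon^{1-s}\int_\varepsilon^\infty\Big(\sum_{r_I\le t}b_I\Big)t^{s-2}\dd t\le0.
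\end{align*}
So there is $t\in(\varepsilon/2,\varepsilon)$ with $P(t)\le L_{I_0}^s/(1-2^{s-1})$. For this $t$, by \eqref{eq:size},
\[
\sum_{r_J\le t}r_J^\alpha=\frac{\alpha C}2\sum_{I\in\mathcal P(t)}L_I^\alpha\le\frac{\alpha C}2(Rt)^{\alpha-s}P(t)=O(\varepsilon^{\alpha-s}).
\]
Thus only $O(\varepsilon^{-s})$ pieces satisfy $\varepsilon/4<r_J\le\varepsilon/2$. Summing over dyadic $\varepsilon$ proves \eqref{eq:count}.
\end{proof}

\section{Refined upper bound under the full curve condition}\label{sec:refined}

In this section we prove the following.

\begin{proposition}\label{prop:upper}
Let $0<\mu'<\mu$ and let $C$ be large, depending on $p$ and $\mu'$. If a domain $\Omega\subset\R^2$ satisfies \eqref{eq:curve} for all pairs in $K$, then
$\dim_{\mathcal P}(\T)\le s\big(p,C(1-\mu'C^{-2/p})\big)$.
\end{proposition}

The reason is that near equality in \eqref{eq:gap} forces $K$ to contain large discs on both sides of a piece. Suitable points of these discs are then harder to join than the ends of the piece.

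Put $\theta=C^{-1/p}$, and let $s$ range over the interval $[s_1,s_2]$ given by
\[
\Phi(s_1)=C(1-\mu'\theta^2),\qquad\Phi(s_2)=C(1+\theta^2).
\]
The symbols $O$ and $o$ refer to $C\to\infty$ with $p$ fixed. They are uniform in $s$, the domain and the piece. We have $s\to\alpha$, $\omega\to1$ and $u_0(1-\sigma)\to1/(2\log2)$. Hence $u_0^{\sigma-1}\to1$, $\kappa u_0^q\to\alpha/(2^q-2)$ and $\nu\to\alpha$.

The constant $h$ enters through the classical brachistochrone-type problem below.

\begin{lemma}\label{lma:half}
In the half-plane $\{y\ge0\}$ with the weight $y^{-\beta}$, the least weighted length of a curve joining two boundary points at distance $t$ is $ht^\alpha$. It is attained by a curve of length $O(t)$.
\end{lemma}

\begin{proof}
By scaling let $t=1$, and put $w=\beta^{-1}\mathrm B(\frac p{2\beta},\frac12)$. Along a curve of maximal height $H>0$, the Cauchy--Schwarz inequality gives
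\[
y^{-\beta}|{\rm d}z|\ge H^{-\beta}|{\rm d}x|+(y^{-2\beta}-H^{-2\beta})^{1/2}|{\rm d}y|.
\]
Since $2\int_0^1(y^{-2\beta}-1)^{1/2}\dd y=\beta w/\alpha$, the weighted length is at least $H^{-\beta}+\beta wH^\alpha/\alpha$. The minimum of this is $w^\beta/\alpha=h$, at $H=1/w$. The arch with $|{\rm d}x|/|{\rm d}z|=(wy)^\beta$ has height $1/w$ and width $1$, and gives equality.
\end{proof}

We set
\begin{equation}\label{eq:e}
e(t)=\max_{y\ge0}\Big(\frac h\alpha y^\alpha-\frac{y^2}{2t}\Big)=\frac p{2\alpha}h^{2/p}t^{2/p-1},
\quad\text{so that}\quad
\mu=\alpha\beta\rho_p^{-\alpha}\int_{\rho_p}^{\rho_p/\lambda_p}e(t)t^{-p}\dd t.
\end{equation}
The maximum is attained at $y=(ht)^{1/p}$. Fix $N=N(p)$ with $2e(t)\le Nt$ on $[\rho_p/2,2\rho_p/\lambda_p]$.

To each of the two ends of a gap $G_I$ we attach a \emph{defect function} $f$ on $(0,r_I]$. For $t\le\ell(G_I)/2$, let $c(t)$ be the point of $\gamma(G_I)$ at Euclidean arclength $t$ from that end, and put
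\[
f(t)=\min\{t-\delta(c(t)),N\theta^2t\}\ge0.
\]
For larger $t$ put $f(t)=N\theta^2t$.

\begin{lemma}\label{lma:defect}
The defect functions $f_1,f_2$ of $G_I$ satisfy
\[
\beta\int_0^{r_I}(f_1+f_2)(t)\,t^{s-2}\dd t\le r_I^{s-1}\big(2r_I-\ell(G_I)\big)+o(\theta^2)r_I^s.
\]
\end{lemma}

\begin{proof}
Scale so that $r_I=1$, and write $\ell=\ell(G_I)$. The left side is at most $2N\theta^2/s$, so we may assume that $2-\ell=O(\theta^2)$. Replacing $t^{s-2}$ by $t^{-p}$ and discarding $t>\ell/2$ then changes the left side by $o(\theta^2)$. By convexity, $\beta t^{-p}(t-\delta)\le\delta^{-\beta}-t^{-\beta}$. So what remains is at most
\[
|G_I|-c_p\ell^\alpha=\frac2\alpha\big(1-(\ell/2)^\alpha\big)=2-\ell+O(\theta^4).\qedhere
\]
\end{proof}

Let $\Delta_I=\ell(I)-L_I\ge0$, and let $\hat I$ be the parent of $I$. A piece is \emph{inner} if it contains no endpoint of $I_0$. An inner piece $I$ lies between two gaps belonging to its ancestors. The defect functions $f_I^-,f_I^+$ of the two ends touching $I$ are therefore defined on $(0,r_{\hat I}]$.

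\begin{lemma}\label{lma:local}
If $I$ is inner, $t\le r_{\hat I}$ and $t/L_I\in[\rho_p/2,2\rho_p/\lambda_p]$, then
\[
\Delta_I+f_I^-(t)+f_I^+(t)\ge\big(2e(t/L_I)-o(1)\big)\theta^2L_I.
\]
\end{lemma}

\begin{proof}
Scale so that $L_I=1$, and call the left side $\eta$. We may assume that $\eta<N\theta^2t$. Let $x^-,x^+$ be the initial and final points of $\gamma|_I$, so that $d(x^-,x^+)=C$. The adjacent gaps give points $c^\pm$ at arclength $t$ from $x^\pm$ with $\delta^\pm:=\delta(c^\pm)=t-f_I^\pm(t)$. Put $B^\pm=B(c^\pm,\delta^\pm)$.

\medskip\noindent\textsc{Step 1}: Separation.
Let $K^-$ be the path component of $a$ in $K\setminus\{x^-\}$, and $K^+$ that of $b$ in $K\setminus\{x^+\}$. If $z\in K^\pm$, then $B(z,\delta(z))\subset K^\pm$. In particular $B^\pm\subset K^\pm$. Since $x^\pm$ separate $a$ and $b$, and $\gamma$ is injective, we have $x^+\notin K^-$. It follows that a path in $K$ from $K^-$ to $K^+$ passes through $x^+$, and before that through $x^-$. Hence
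\begin{equation}\label{eq:through}
C|z^+-z^-|^\alpha\ge d(z^-,x^-)+C+d(x^+,z^+)\qquad\text{for }z^\pm\in K^\pm.
\end{equation}
In particular $\dist(K^-,K^+)\ge1$.

\medskip\noindent\textsc{Step 2}: Choice of the points.
Take coordinates with $c^-=0$ and $c^+>0$, and let $y^\pm=\im x^\pm$. The segments of the broken line $c^-x^-x^+c^+$ have lengths at most $t$, $\ell(I)=1+\Delta_I$ and $t$. Estimating their horizontal increments by $\sqrt{l^2-y^2}\le l-y^2/(2l)$, we get
\begin{equation}\label{eq:broken}
1\le c^+-\delta^--\delta^+\le1+\eta-\frac{(y^-)^2+(y^+)^2}{2t}-\frac{(y^+-y^-)^2}{2\ell(I)}.
\end{equation}
Thus $y^\pm=O(\theta)$. Moreover the three increments are within $\eta$ of $t,\ell(I),t$, so $\re x^-=t+O(\theta^2)$ and $\re x^+=t+1+O(\theta^2)$.

Choose $y$ with $|y|=(ht)^{1/p}\theta$ and $y(y^-+y^+)\le0$. Let $z^\pm\in B^\pm$ have imaginary part $y^\pm+y$ and lie at horizontal distance $\theta^3$ from the side of $\partial B^\pm$ facing the other disc. Then $\re z^\pm=\re x^\pm+O(\theta^2)$ and, by \eqref{eq:broken},
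\begin{equation}\label{eq:zz}
\begin{split}
|z^+-z^-|&=c^+-\delta^--\delta^++\frac{(y^-+y)^2+(y^++y)^2}{2t}+\frac{(y^+-y^-)^2}2+O(\theta^3)\\
&\le1+\eta+\frac{y^2}t+O(\theta^3).
\end{split}
\end{equation}

\medskip\noindent\textsc{Step 3}: We have $d(z^\pm,x^\pm)\ge h|y|^\alpha-O(\theta^{2\alpha})$.
By symmetry it is enough to consider a geodesic from $z^+$ to $x^+$. We may assume that its weighted length is at most $h|y|^\alpha$, and then its length is $O(\theta)$. Apart from $x^+$ it lies in $K^+$. As $\dist(B^-,K^+)\ge1$, its points satisfy
\[
\delta(z)\le|z|-\delta^--1\le\re z-(t+1-N'\theta^2)
\]
for some $N'=N'(p)$. So the geodesic lies in the half-plane $\{\re z\ge t+1-N'\theta^2\}$, and its weighted length is at least its weighted length in that half-plane. Its endpoints are joined to the boundary line by horizontal segments whose weighted length in the half-plane is $O(\theta^{2\alpha})$. Lemma \ref{lma:half} gives the claim.

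\medskip
Insert \eqref{eq:zz} and Step 3 in \eqref{eq:through}, and divide by $C=\theta^{-p}$. Since $(1+x)^\alpha\le1+\alpha x$ and $p+\alpha=2$, we obtain
\[
\eta\ge\frac{2h}\alpha\theta^p|y|^\alpha-\frac{y^2}t-o(\theta^2)=\big(2e(t)-o(1)\big)\theta^2.\qedhere
\]
\end{proof}

Given a small $\varepsilon>0$, call $I$ \emph{balanced} if $u_I/u_0$ and $v_I/u_0$ lie in $(1-\varepsilon,1+\varepsilon)$. For such a piece, the relations preceding \eqref{eq:identity} and $(C/c_p)^q=u_0^q(2^{q/\sigma}-2)/\omega$ give
\begin{equation}\label{eq:balanced}
\frac{r_I}{L_I}=\rho_p+O(\varepsilon)+o(1),\qquad\frac{L_{I'}}{L_I},\ \frac{L_{I''}}{L_I}=\lambda_p+O(\varepsilon)+o(1).
\end{equation}

\begin{lemma}\label{lma:stable}
There is $c_\varepsilon=c(p,\varepsilon)>0$ such that, for large $C$, every unbalanced piece has $\E_I\ge c_\varepsilon$.
\end{lemma}

\begin{proof}
Locally uniformly on $(0,\infty)^2$, the function $\E(u_0x,u_0y)$ converges to
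\[
\E_\infty(x,y)=\phi_\infty(x+y)-\phi_\infty(x)-\phi_\infty(y)+1-\alpha,\qquad
\phi_\infty(t)=\frac{\alpha t^q}{2^q-2}-\frac{t\log t}{2\log2}.
\]
Thus $\E_\infty\ge0=\E_\infty(1,1)$. As $\phi_\infty'$ first decreases and then increases, the proof of Lemma \ref{lma:E} shows that $\E_\infty$ has only one critical point, and hence only one zero. So it has a positive minimum on the boundary of the square $(1-\varepsilon,1+\varepsilon)^2$. By Lemma \ref{lma:E}, the infimum of $\E(u_0x,u_0y)$ outside this square is attained, and it can only be attained on the boundary of the square.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
We first show that there is $Q=Q(p,C,\mu')>1$ with the following property: if $s\in[s_1,s_2]$ and $Z=\sum_Ir_I^s$ is finite, then
\begin{equation}\label{eq:apriori}
\sum_{J\subset I}r_J^s\le Qr_I^s\qquad\text{for every piece }I.
\end{equation}
We write the proof for $I_0$. For any other piece one takes that piece as the root.

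By \eqref{eq:size}, all the series below converge absolutely. Summing \eqref{eq:identity} and using $1-\omega\le q\mu'\theta^2$, we get
\begin{equation}\label{eq:summed}
-\sum_Ir_I^{s-1}b_I+\frac{2\omega}\nu\sum_I\E_Ir_I^s\le\Lambda L_{I_0}^s+2q\mu'\theta^2Z.
\end{equation}
We have $-b_I=(2r_I-\ell(G_I))+\Delta_I-\Delta_{I'}-\Delta_{I''}$, and so
\[
-\sum_Ir_I^{s-1}b_I\ge\sum_Ir_I^{s-1}\big(2r_I-\ell(G_I)\big)+\sum_{I\ne I_0}\Delta_I\big(r_I^{s-1}-r_{\hat I}^{s-1}\big).
\]
The pieces adjacent to a given end of a gap form a descending chain, so their intervals $(r_I,r_{\hat I})$ are disjoint. Lemma \ref{lma:defect} and $1-s\ge\beta$ therefore give
\begin{equation}\label{eq:credit}
-\sum_Ir_I^{s-1}b_I\ge\sum_{I\text{ inner}}\beta\int_{r_I}^{r_{\hat I}}\big(\Delta_I+f_I^-(t)+f_I^+(t)\big)t^{s-2}\dd t-o(\theta^2)Z.
\end{equation}

Call $I$ \emph{good} if it is inner and both $I$ and $\hat I$ are balanced. By \eqref{eq:balanced}, the ratios $r_I/L_I$ and $r_{\hat I}/L_I$ are then within $O(\varepsilon)+o(1)$ of $\rho_p$ and $\rho_p/\lambda_p$. By Lemma \ref{lma:local} and \eqref{eq:e}, the term of a good piece in \eqref{eq:credit} is at least $(2q\mu-O(\varepsilon)-o(1))\theta^2r_I^s$. Fix $\mu''\in(\mu',\mu)$, and fix $\varepsilon$ so small that this is at least $2q\mu''\theta^2r_I^s$ for large $C$.

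Let $Z_g$, $Z_u$ and $Z_o$ be the sums of $r_I^s$ over the good, the unbalanced and the non-inner pieces. As $r_I\le r_{\hat I}$, we have $Z\le Z_g+3Z_u+Z_o$. By Lemma \ref{lma:stable}, the second term of \eqref{eq:summed} is at least $6q\mu''\theta^2Z_u$ for large $C$. Altogether
\[
2q\mu''\theta^2(Z-Z_o)\le\Lambda L_{I_0}^s+(2q\mu'+o(1))\theta^2Z.
\]
The non-inner pieces form at most two chains. By \eqref{eq:size}, $|G_I|/|I|$ is bounded below in terms of $p$ and $C$, so $|I|$ decays geometrically along them. Hence $Z_o$, like $\Lambda L_{I_0}^s$, is at most $r_{I_0}^s$ times a constant depending only on $p$, $C$ and $\mu'$. This proves \eqref{eq:apriori}.

We finish with a standard self-improvement argument. Let $Z_n$ be the sum of $r_I^s$ over the pieces of generation at least $n$. By \eqref{eq:apriori}, $Z_n\le Q(Z_n-Z_{n+1})$, so $Z_n\le(1-1/Q)^nZ$. Generation $n$ has at most $2^n$ pieces, and H\"older's inequality gives
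\[
\sum_Ir_I^{(1-\zeta)s}\le\sum_{n\ge0}2^{n\zeta}Z_n^{1-\zeta}<\infty
\]
for some $\zeta>0$ depending only on $Q$. So finiteness of the sum passes from $s$ to $\max\{s_1,(1-\zeta)s\}$. It holds at $s_2>s(p,C)$ by Section \ref{sec:upper}, and hence at $s_1$ after finitely many steps. Thus \eqref{eq:count} holds with $s=s_1$.
\end{proof}

\section{Sharpness of the estimates}\label{sec:sharp}

Fix $0<s<\alpha$ and $\lambda=2^{-1/s}$. Let $F\subset[0,1]$ be the Cantor set generated by $x\mapsto\lambda x$ and $x\mapsto\lambda x+1-\lambda$. It has Hausdorff dimension $s$; see \cite[Chapter 4]{M}. From now on, gaps are the components of $[0,1]\setminus F$. For $u\le v$ in $F$ let
\[
W(u,v)=\frac{1-2\lambda^\alpha}{(1-2\lambda)^\alpha}\sum_{\text{gaps }G\subset[u,v]}|G|^\alpha,
\]
so that $W(0,1)=1$. The next proof is the usual one for the H\"older continuity of the Cantor function.

\begin{lemma}\label{lma:W}
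We have $W(u,v)\le(v-u)^\alpha$. If $u\le\lambda$ and $v\ge1-\lambda$, then
\begin{equation}\label{eq:slack}
W(u,v)\le(v-u)^\alpha-c_\lambda(u+1-v),\qquad c_\lambda=\alpha\big(\lambda^{-\beta}-(1-\lambda)^{-\beta}\big)>0.
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume that $u$ and $v$ are endpoints of construction intervals of generation $n$. We use induction on $n$, the case $n=0$ being trivial. If $u$ and $v$ lie in the same half of $F$, we rescale. Otherwise put $x=\lambda-u$ and $y=v-1+\lambda$. The induction hypothesis gives
\[
W(u,v)-(v-u)^\alpha\le x^\alpha+y^\alpha+1-2\lambda^\alpha-(x+y+1-2\lambda)^\alpha.
\]
The right side vanishes at $x=y=\lambda$, and both its partial derivatives are at least $c_\lambda$ on $(0,\lambda]^2$. This gives \eqref{eq:slack}.
\end{proof}

In both examples $K$ is the union of $F$ and of closed sets called \emph{beads}. There is one bead over each gap, and its \emph{tips} are the endpoints of the gap. There is also an unbounded outer bead $K_0$ with tip $0$. Each bead will be a disc, or a uniformly bi-Lipschitz image of a square or of the exterior of a square. In such a set, two points $z,z'$ are joined by a curve of length $l\le M|z-z'|$ whose distance to the boundary at arclength $t$ is at least $\min\{t,l-t\}/M$. So, with a new absolute constant $M$,
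\begin{equation}\label{eq:bead}
d(z,z')\le\frac M\alpha|z-z'|^\alpha\qquad\text{for $z,z'$ in a common bead.}
\end{equation}

In both cases $\Omega=\R^2\setminus K$ is a bounded simply connected domain. Indeed, $K$ is closed and connected, and each point of $\Omega$ with $\re z\le1$ can be moved in $\Omega$ vertically away from the real axis and then to the right of the line $\re z=1$. Every point of $F\cap(0,1)$ is two-sided, since $[0,1]\subset K$ and the point is accessible vertically from above and from below.

Suppose that $z\ne z'$ in $K$ do not lie in a common bead. We label them so that $z$ comes first, where $K_0$ precedes the other points and these are ordered by real part. Let $u=z$ if $z\in F$, and otherwise let $u$ be the right tip of the bead of $z$. Define $v$ from $z'$ in the same way, with the left tip. Then $u<v$, and we will use
\begin{equation}\label{eq:triangle}
d(z,z')\le d(z,u)+d(u,v)+d(v,z').
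\end{equation}

\begin{proof}[Proof of the equality case in Theorem \ref{thm:main} and of \eqref{eq:uniform}]
Let $s=s(p,C)$. Take as beads the closed discs having the gaps as diameters, and $K_0=\R^2\setminus\big((0,5)\times(-5,5)\big)$. Near a boundary point outside $F$, the boundary is an arc of a single circle or of the rectangle, so $\T\subset F$. A gap $G$ has weighted length exactly $c_p|G|^\alpha$. By Lemma \ref{lma:W},
\[
d(u,v)\le\Phi(s)W(u,v)\le C(v-u)^\alpha\qquad\text{for }u\le v\text{ in }F.
\]
Thus the hypothesis of Theorem \ref{thm:main} holds, and $\dim_{\mathcal H}(\T)=s$.

For a general pair as in \eqref{eq:triangle} we have $v-u\le|z-z'|$. If neither point is in $F$, the smaller of the two beads lies over the middle gap of a construction interval, say of length $L$, and the other bead does not lie over that interval. Then $v-u\ge\lambda L$. In all cases one of $|z-u|$ and $|z'-v|$ is at most $(v-u)/\lambda$, so both are at most $3|z-z'|/\lambda$. By \eqref{eq:bead} and \eqref{eq:triangle}, condition \eqref{eq:curve} holds for all pairs with the constant $C+6M\lambda^{-\alpha}/\alpha$. By \cite{KRZ}, $\Omega$ is a $W^{1,p}$-extension domain.

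If $C\ge2c_p$, then $\Phi(s)=C$ forces $\lambda^\alpha\ge1/4$, and the second inequality of \eqref{eq:uniform} follows. For $c_p<C<2c_p$ we use the example for $2c_p$ and note that $c_p\le2/\alpha$. The first inequality of \eqref{eq:uniform} is contained in Theorem \ref{thm:main}.
\end{proof}

To match Proposition \ref{prop:upper} we have to shape the beads more carefully near their tips.

\begin{proposition}\label{prop:lower}
Let $\theta=\Phi(s)^{-1/p}$. As $s\uparrow\alpha$, there are bounded simply connected domains with $\dim_{\mathcal H}(\T)\ge s$ that satisfy \eqref{eq:curve} for all pairs with the constant $\Phi(s)\big(1+(\mu+o(1))\theta^2\big)$.
\end{proposition}

\begin{proof}
Implied constants depend only on $p$. Note that $\lambda\to\lambda_p$ and $\rho:=\frac12-\lambda\to\rho_p$. Define
\[
m=e(\rho)\frac{1-\lambda^{2\beta/p}}{1-\lambda},\qquad
\psi(y)=\sup_{k\in\Z}\Big(\frac h\alpha|y|^\alpha\lambda^{k\beta}-m\lambda^k\Big),\qquad
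\Psi(y)=\theta^2\psi(y/\theta).
\]
We have $\psi(\lambda y)=\lambda\psi(y)$. On $[\lambda,1]$ the function $\psi$ is positive, and only a bounded range of $k$ matters. Hence $\Psi$ is increasing in $|y|$, comparable to $\theta|y|$ and $O(\theta)$-Lipschitz, and $\Psi(\lambda y)=\lambda\Psi(y)$. Over a gap $(x_1,x_2)$ we place the bead
\[
\{x+iy:\ |y|\le(x_2-x_1)/2,\ x_1+\Psi(y)\le x\le x_2-\Psi(y)\},
\]
and $K_0$ is the complement of $\{-\Psi(y)<x<5,\ |y|<5\}$. The bounded beads are similar to each other.

\medskip\noindent\textsc{Step 1}: The weighted length of a gap.
By \eqref{eq:e},
\[
e^*(t):=\sup_y\Big(\psi(y)-\frac{y^2}{2t}\Big)=\sup_{k\in\Z}e_k(t),\qquad e_k(t)=\lambda^{2k\beta/p}e(t)-m\lambda^k.
\]
Since $e_{k+1}(\lambda t)=\lambda e_k(t)$, we have $e^*(\lambda t)=\lambda e^*(t)$ and $0\le e^*(t)=O(t)$. By the choice of $m$, we have $e_0\ge e_1$ for $t\ge\rho$ and $e_0\ge e_{-1}$ for $t\le\rho/\lambda$. As $2\beta/p<1$, the value $e_k(t)$ is a concave function of $\lambda^k$. It follows that $e^*=e-m$ on $[\rho,\rho/\lambda]$.

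Consider the middle gap, of length $2\rho$. Its point at distance $t\le\rho$ from a tip satisfies
\[
\delta^2\ge\inf_y\big((t-\Psi(y))^2+y^2\big)\ge t^2-2t\theta^2e^*(t).
\]
So the weighted length of this gap is at most $\frac2\alpha\rho^\alpha+2\beta\theta^2\int_0^\rho e^*(t)t^{-p}\dd t+O(\theta^4)$. By scaling,
\[
\int_0^\rho e^*(t)t^{-p}\dd t=\frac{\lambda^\alpha}{1-\lambda^\alpha}\int_\rho^{\rho/\lambda}(e(t)-m)t^{-p}\dd t.
\]
Here $\lambda^\alpha\to\frac12$ and $\beta\int_\rho^{\rho/\lambda}t^{-p}\dd t=\rho^{-\beta}(1-\lambda^\beta)\to2\rho_p^\alpha$. Using \eqref{eq:e} and the similarity of the beads, we conclude that for $u\le v$ in $F$
\begin{equation}\label{eq:C0}
d(u,v)\le C_0W(u,v),\qquad C_0=\Phi(s)\big(1+(\mu-2\alpha m+o(1))\theta^2\big).
\end{equation}
In particular $C_0\theta^p\to1$. It remains to show that
\begin{equation}\label{eq:goal}
d(z,z')\le C_0\big(1+(2\alpha m+o(1))\theta^2\big)|z-z'|^\alpha\qquad\text{for all }z,z'\in K.
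\end{equation}

\medskip\noindent\textsc{Step 2}: Reductions.
If $z$ and $z'$ lie in a common bead, \eqref{eq:bead} suffices. If $z\in K_0$, $z'\notin K_0$ and $|z-z'|\ge2$, then \eqref{eq:triangle} gives $d(z,z')\le(2^{-\alpha}C_0+O(1))|z-z'|^\alpha$, which also suffices. So if $z\in K_0$ we may assume that $\re z\le-\Psi(\im z)$.

Let $u<v$ be as in \eqref{eq:triangle}. Rescale the smallest construction interval containing $[u,v]$ to $[0,1]$. This preserves $\Psi$, and \eqref{eq:slack} now applies. Put $\xi=-\re z$ if $u=0$ and $\xi=0$ otherwise. Similarly put $\xi'=\re z'-1$ if $v=1$ and $\xi'=0$ otherwise. With $\zeta=\xi+\xi'$ we have
\[
|z-z'|\ge v-u+\zeta\ge1-2\lambda.
\]

\medskip\noindent\textsc{Step 3}: We claim that
\begin{equation}\label{eq:ends}
\frac{d(z,u)+d(v,z')}{C_0}\le\frac{c_\lambda}2(u+1-v)+(1+\zeta)^\alpha-1+2\alpha m\theta^2+o(\theta^2).
\end{equation}
If $u>0$, then either $z=u$ or the bead of $z$ lies over $[0,u]$. By \eqref{eq:bead} and Young's inequality,
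\[
\frac{d(z,u)}{C_0}=O\Big(\frac{u^\alpha}{C_0}\Big)\le\frac{c_\lambda}2u+O(C_0^{-1/\beta})=\frac{c_\lambda}2u+o(\theta^2),
\]
because $p/\beta>2$. The case $v<1$ is symmetric.

It remains to treat the ends with $u=0$ or $v=1$. If $u=0$, write $y=\im z$. Then $\xi\ge\Psi(y)$, so $|z|=O(\xi/\theta)$, and likewise $|z'-1|=O(\xi'/\theta)$ if $v=1$. These ends thus contribute $O(\theta^{p-\alpha}\zeta^\alpha)=O(\theta^{2\beta}\zeta^\alpha)$ to the left side of \eqref{eq:ends}. The quantity $(1+\zeta)^\alpha-1$ is comparable to $\min\{\zeta,\zeta^\alpha\}$, so it dominates this contribution when $\zeta\ge N_1\theta^2$, for a suitable $N_1=N_1(p)$.

Now let $\zeta<N_1\theta^2$, $u=0$ and $z\ne0$. Then $y=O(\theta)$. The bead of $z$ is the outer one or lies over a gap of length at least $2\rho/\lambda$. So within distance $O(\theta)$ of $0$ it contains a half-plane $\{x\le-N_2\theta^2\}$, where $N_2=N_2(p)\ge N_1$. Join $z$ and $0$ horizontally to the boundary of this half-plane, and join the two resulting points by the curve of Lemma \ref{lma:half}. This gives $d(z,0)\le h|y|^\alpha+O(\theta^{2\alpha})$. The term $k=0$ in the definition of $\psi$ shows that
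\[
\theta^ph|y|^\alpha\le\alpha\big(\Psi(y)+m\theta^2\big)\le\alpha(\xi+m\theta^2).
\]
Hence $d(z,0)/C_0\le\alpha\xi+\alpha m\theta^2+o(\theta^2)$. The same argument applies if $v=1$. Since $\alpha\zeta=(1+\zeta)^\alpha-1+O(\theta^4)$, we have proved \eqref{eq:ends}.

\medskip\noindent\textsc{Step 4}: Conclusion.
By concavity, $(v-u)^\alpha+(1+\zeta)^\alpha-1\le(v-u+\zeta)^\alpha$. Also $2\alpha m\theta^2\le c_\lambda/2$ for small $\theta$. Adding \eqref{eq:slack} and \eqref{eq:ends}, and using \eqref{eq:triangle} and \eqref{eq:C0}, we get
\[
\frac{d(z,z')}{C_0}\le(v-u+\zeta)^\alpha+2\alpha m\theta^2(v-u)+o(\theta^2).
\]
As $1-2\lambda\le v-u\le(v-u)^\alpha\le|z-z'|^\alpha$, this is \eqref{eq:goal}. The terms $2\alpha m$ in \eqref{eq:C0} and \eqref{eq:goal} cancel, and the proposition follows.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:full}]
Let $0<\mu'<\mu<\mu''$. Apply Proposition \ref{prop:lower} with $\Phi(s)=C(1-\mu''C^{-2/p})$. For large $C$ the resulting domain satisfies \eqref{eq:curve} with the constant $C$. Together with Proposition \ref{prop:upper}, this gives
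\[
s\big(p,C(1-\mu''C^{-2/p})\big)\le D(p,C)\le s\big(p,C(1-\mu'C^{-2/p})\big)
\]
for either notion of dimension. The function $1/\Phi$ is analytic near $s=\alpha$, with
\[
\frac{a_1}{\Phi(\alpha-x)}=x-\frac{a_2}{a_1^2}x^2+O(x^3).
\]
Inverting this, we find $s(p,C)=\alpha-a_1/C-a_2/C^2+O(C^{-3})$. Since $1+2/p<3$, letting $\mu'$ and $\mu''$ tend to $\mu$ yields both the stated limit and \eqref{eq:expansion}.
\end{proof}

\end{document}
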